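\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{example}[subsection]{Example}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\gr}{gr}

\title{Minimal log discrepancies on smooth threefolds and two weighted blow-ups}
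\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ishii's conjecture on weighted blow-ups is proved for smooth complex
threefolds. In particular, the minimal log discrepancy of an arbitrary
$\RR$-ideal on such a threefold is computed by a divisor obtained by at most
two weighted blow-ups.
\end{abstract}
\maketitle

\section*{\bf Introduction}

Let $(X\ni 0)$ be a smooth $N$-dimensional germ and let $\fa$ be an
$\RR$-ideal on $X$. The minimal log discrepancy $\mld_0(X,\fa)$ is the infimum
of the log discrepancies $a(E,\fa)$ of the prime divisors $E$ with center $0$.
A divisor \emph{computes} it if the infimum is attained at this divisor, or if
its log discrepancy is negative. In order to work with this invariant one
wants a computing divisor of a simple form. No fixed number of usual blow-ups
is enough to reach such a divisor. For weighted blow-ups the situation is
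different.

\begin{example}\label{ex}
\begin{enumerate}
\item If $N=2$, then one weighted blow-up is enough. This was proved by
M.~Kawakita \cite{Kaw}, and in positive characteristic by S.~Ishii \cite{I1}.
For log canonical thresholds the statement goes back to A.~N.~Varchenko, see
\cite[6.40]{KSC}.
\item If $N=3$ and $\fa=\big((x^2+y^2+z^2)^2+x^5+y^5+z^5\big)^{7/10}$, then one
weighted blow-up is not enough \cite[6.45]{KSC}, \cite[\S 3]{I2}.
\end{enumerate}
\end{example}

Ishii proposed the following statement as a weighted analog of the boundedness
conjecture of Musta\c{t}\u{a} and Nakamura.

\begin{conjecture}\cite[Conjecture 1.3]{I2}\label{conj}
Let $N\ge 3$. For every prime divisor $E$ over $X$ with center $0$ there is a
prime divisor $F$ with center $0$, obtained by at most $N-1$ weighted blow-ups,
such that $a(F,\fa)\le a(E,\fa)$ for all $\RR$-ideals $\fa$ with
$a(E,\fa)\ge 0$.
\end{conjecture}

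For $N=3$ she proved the inequality, in any characteristic, for the ideals
which are \emph{general} for $E$ \cite[Theorem 1.8]{I2}. Generality is an upper
bound for the multiplicities of $\fa$ along certain curves on the exceptional
divisors. It cannot be omitted for the blow-ups used in \cite{I2}. Here the
three-dimensional conjecture is proved over $\CC$ without any condition on the
ideal.

\begin{maintheorem}
Let $(X\ni 0)$ be a germ of a smooth complex threefold.
\begin{enumerate}
\item For every prime divisor $E$ with center $0$ there is a prime divisor $F$
with center $0$, obtained by at most two weighted blow-ups, such that
$a(F,\fa)\le a(E,\fa)$ for all $\RR$-ideals $\fa$ with $a(E,\fa)\ge0$.
\item For every $\RR$-ideal $\fa$ the minimal log discrepancy $\mld_0(X,\fa)$
is computed by a divisor obtained by at most two weighted blow-ups.
\end{enumerate}
In both statements the second blow-up, if it is needed, can be taken at the
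generic point of a curve.
\end{maintheorem}

By example \ref{ex} the number two is optimal. The cases $N\ge4$ are not
treated. Neither is positive characteristic, since the proof uses a vanishing
theorem.

As in \cite{Kaw} and \cite{I2}, we begin with a weighted blow-up adapted to $E$
and apply inversion of adjunction. The difficult case arises when the center of
$E$ is a point $P$ on a curve $C$ along which the ideal has multiplicity $t>1$.
It is treated in two steps.
\begin{enumerate}
\item We take the best monomial valuation with rational weights at the generic
point of $C$. Rounding its weights to integers increases the log discrepancy by
at most $1-1/t$.
\item If the rounded valuation is worse than $E$, then $P$ is an isolated
non-klt point of an auxiliary pair. The vanishing theorem then gives regular
functions of every order above an explicit bound. This is incompatible with the
gaps of the numerical semigroup generated by the weights.
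\end{enumerate}

Definitions and the necessary facts about multiplier ideals are given in \S 1.
The two steps above are carried out for an arbitrary exceptional divisor in
\S 2. In \S 3 the possible curves $C$ are listed and the main theorem is proved.

\section{\bf Definitions and auxiliary results}

We work over $\CC$. The maximal ideal of $0\in X$ is denoted by $\fm$. An
\emph{$\RR$-ideal} is a formal product $\fa=\prod\fa_i^{r_i}$ of nonzero ideals
with real exponents $r_i\ge0$. It is \emph{$\fm$-primary} if all $\fa_i$ are.
Orders, degrees and multiplicities are extended to $\RR$-ideals by linearity.

A \emph{valuation} is always of the form $\nu=c\cdot\ord_F$, where $F$ is a
prime divisor over $X$ and $c>0$ is rational. It is \emph{integral} if
$c\in\ZZ$. We write $A(\nu)=A_X(\nu)=c(1+\ord_FK_{\cdot/X})$ and
$a(\nu,\fa)=A(\nu)-\nu(\fa)$. If $x_1,x_2,x_3$ are local coordinates and $f$ is
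a regular function, then
\begin{equation}\label{jac}
\textstyle\sum\nu(x_i)\le A(\nu),\qquad
\nu(\partial f/\partial x_i)\ge\nu(f)-A(\nu).
\end{equation}
To see this, compute the orders of the forms $dx_1\wedge dx_2\wedge dx_3$ and
$df\wedge dx_j\wedge dx_k$ along $F$.

\begin{definition}
An integral valuation with center $0$ is called \emph{simple} in the following
two cases.
\begin{enumerate}
\item It is monomial in some local coordinates at $0$.
\item There are a weighted blow-up $Y\to X$ of $0$ and an exceptional curve
$C\not\subset\operatorname{Sing}Y$ such that it is monomial in some regular
parameters of $\OO_{Y,C}$.
\end{enumerate}
The divisor of a simple valuation is obtained by at most two weighted blow-ups.
\end{definition}

\subsection{The weighted blow-up attached to a valuation}\label{attached}
Let $v$ be an integral valuation with center $0$ and let $x,y,z$ be local
coordinates. Write $(v(x),v(y),v(z))=d\cdot(p,q,r)$ with $\gcd(p,q,r)=1$. Let
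$E=\PP(p,q,r)$ be the exceptional divisor of the weighted blow-up $Y\to X$ with
these weights. The center of $v$ on $Y$ is defined in $E$ by the
quasihomogeneous prime ideal
$$\fp=\ker\big(\CC[x,y,z]\to\gr_v\OO_{X,0}\big).$$
This ideal contains no monomial. So the generic point of the center lies in the
torus of $E$, both $Y$ and $E$ are smooth there, and $v(E)=d$
(cf.\ \cite[Lemma 5.1]{I2}). If $\fp=0$, then $v=d\cdot\ord_E$.

\subsection{Adjunction}\label{adj}
Let $Y\to X$ be a birational morphism and $E\subset Y$ a prime divisor over $0$.
Consider an open set on which $Y$ and $E$ are smooth, $E=\{u=0\}$, and $E$ is
the whole exceptional locus. Put $\omega=\ord_E$. For a function $f$ and an
$\RR$-ideal $\fa$ on $X$ let $f_Y=u^{-\omega(f)}f$ and
$\fa_Y=u^{-\omega(\fa)}\fa\OO_Y$ be the weak transforms, and put
$\fa_E=\fa_Y|_E$. For the valuations with center in this open set we have
\begin{equation}\label{ab}
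a(\nu,\fa)=\nu(u)\,a(\omega,\fa)+b(\nu),\quad\text{where}\quad
b(\nu)=A_Y(\nu)-\nu(u)-\nu(\fa_Y).
\end{equation}

The next statement is the surjectivity in the exact sequence of the adjoint
ideal.

\begin{theorem}\cite[Theorem 9.5.1 and its proof]{Laz}\label{adjoint}
Let $E=\{u=0\}$ be a smooth divisor on a smooth germ $Y$ and let $\fb$ be an
$\RR$-ideal which does not vanish along $E$. Then every element of the
multiplier ideal of $(E,\fb|_E)$ extends to a function $\phi$ on $Y$ such that
$$\nu(\phi)+A_Y(\nu)-\nu(u)-\nu(\fb)>0$$
for all $\nu$ not proportional to $\ord_E$.
\end{theorem}

This contains inversion of adjunction. In particular, $b(\nu)\ge0$ if
$(E,\fa_E)$ is lc at the center of $\nu$.

\subsection{Multiplier sheaves}\label{mult}
Let $X=\CC^3$. A \emph{weight function} is a function
$\ell(\nu)=\min_j\nu(f_j)/m_j$ on the valuations over $X$, where the $m_j$ are
positive integers and the $f_j$ are finitely many polynomials. We require that
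their common zero set $V(\ell)$ contains $0$ and has codimension at least two.
Thus $\ell$ is the order function of an $\RR$-ideal.

Let $\pi\colon Y\to X$ be a projective birational morphism with $Y$ normal. For
an $\RR$-ideal $\fb$ on $X$ and $c\in\RR$ define a sheaf $\JJ(\fb,c)$ on $Y$.
Its sections over $U$ are the rational functions $f$ such that
$$\nu(f)+a(\nu,\fb)>c\,\ell(\nu)\quad\text{for all $\nu$ with center in $U$}.$$
It is enough to check these inequalities for the prime divisors of a log
resolution $W\to Y$. So $\JJ(\fb,c)$ is the direct image of
$$\mathcal L(c)=\OO_W(K_{W/X}-\lfloor D_\fb+cD_\ell\rfloor),$$
where $D_\fb$ and $D_\ell$ are the divisors defined by $\fb$ and $\ell$. Local
sections of $\JJ(\fb,c)$ may have poles along exceptional divisors, but its
global sections are polynomials. For $c\ge0$ the local vanishing theorem
\cite[Theorem 9.4.1]{Laz} gives $H^1(W,\mathcal L(c))=0$. By the Leray spectral
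sequence
\begin{equation}\label{van}
H^1(Y,\JJ(\fb,c))=0\quad\text{for}\quad c\ge0.
\end{equation}

The first lemma is the usual Kawamata--Shokurov lifting from an isolated
non-klt point. The second one is a weighted form of Skoda's theorem
\cite[\S 9.6]{Laz}.

\begin{lemma}\label{lift}
Let $P\in E$ be a closed point of an open set as in \ref{adj}, and let
$\ell(\nu)=\nu(u)$ for the valuations with center near $P$. Assume that $1$ is a
section of $\JJ(\fb,c)$ on a punctured neighborhood of $P$. Then for every
integer $k\ge-c$ there is a polynomial $f$ which is a section of $\JJ(\fb,c+k)$
on $Y\setminus P$ and satisfies $f/u^k-1\in\JJ(\fb,c)_P$.
\end{lemma}
\begin{proof}
Near $P$ we have $\JJ(\fb,c+k)=u^k\JJ(\fb,c)$. Hence $u^k$ is a \v Cech cocycle
of this sheaf for the covering of $Y$ by $Y\setminus P$ and a neighborhood of
$P$. By (\ref{van}) it is a coboundary.
\end{proof}

\begin{lemma}\label{skoda}
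Let $\ell(\nu)=\min\{\nu(x)/p,\nu(y)/q\}$ and $J(c)=H^0(Y,\JJ(\fb,c))$. Then
$J(c)=xJ(c-p)+yJ(c-q)$ for $c\ge p+q$.
\end{lemma}
\begin{proof}
Near any point of $W$, multiplication by $x$ or by $y$ is an isomorphism between
the corresponding sheaves $\mathcal L(\cdot)$. So the Koszul complex
$$0\to\mathcal L(c-p-q)\to\mathcal L(c-p)\oplus\mathcal L(c-q)\to
\mathcal L(c)\to0$$
is exact. Its first term has no $H^1$.
\end{proof}

The last lemma allows us to test the conjecture on a single ideal. It uses the
description of divisorial valuations by jets, cf.\ \cite{ELM}.

\begin{lemma}\label{finite}
Let $v$ be an integral valuation with center $0$. There is a finite set
$S\subset\fm\setminus\{0\}$ with the following property. Let $v'$ be an integral
valuation with center $0$ and $A(v')\le A(v)$. If the inequality
$v'(f)/A(v')\ge v(f)/A(v)$ holds for all $f\in S$, then it holds for all
$f\in\fm$.
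\end{lemma}
\begin{proof}
Put $m=A(v)$. Let $J$ be the affine space of triples of polynomials in $T$ of
degree less than $m$ without constant terms. For $f\in\fm$ and $c\in\RR$ let
$Z(f,c)\subset J$ be the closed set of those $\alpha$ for which
$\ord_Tf(\alpha+T^m\xi)\ge c$ identically in the triple of power series $\xi$.

The valuation $v'$ is the order along an arc $\alpha'$ defined over its residue
field. By (\ref{jac}) and Taylor's formula,
$\ord_Tf(\alpha'+T^m\xi)\ge v'(f)$. Therefore $v'(f)\ge c$ if and only if the
truncation of $\alpha'$ lies in $Z(f,c)$. It remains to note that for each
$m'=1,\dots,m$ the intersection $\bigcap_fZ(f,m'v(f)/m)$ is equal to a finite
subintersection.
\end{proof}

\section{\bf Curves on an exceptional divisor}

In this section $X=\CC^3$, the $\RR$-ideal $\fa$ is $\fm$-primary, and
$a(\nu)=a(\nu,\fa)$. We use the notation of \ref{adj}. Let $C\subset E$ be an
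irreducible curve meeting the open set considered there, and let $t$ be the
multiplicity of $\fa_E$ along $C$.

\subsection{The generic point of the curve}\label{generic}
By a \emph{parameter} we mean a function $\varphi$ such that $u,\varphi$ are
regular parameters of $\OO_{Y,C}$. For rational $M\ge0$ let $\nu_{\varphi,M}$ be
the monomial valuation with weights $(1,M)$. Thus $\nu_{\varphi,0}=\omega$. The
function $\beta(M)=b(\nu_{\varphi,M})=M-\nu_{\varphi,M}(\fa_Y)$ is convex and
piecewise linear, with rational break points. Its slope is $1-t$ near $0$. Its
slope is $1$ for large $M$, because every factor of $\fa_Y$ contains a power of
$u$.

Let $M=i/j>0$ be in lowest terms. Substitute $u=s^j$, $\varphi=s^i\psi$ in
$\fa_Y$, divide by the maximal power of $s$ and put $s=0$. The result is an
$\RR$-ideal in $\CC(C)[\psi]$. Its zeros over the algebraic closure of $\CC(C)$
are called the \emph{roots of level $M$}. The Galois group and the $j$-th roots
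of unity permute them and preserve their multiplicities. The root $0$ has
multiplicity $1-\beta'_+(M)$. If $\sigma$ is the sum of the multiplicities of
all roots, then
\begin{equation}\label{sigma}
\sigma\le t,\qquad \nu_{\varphi,M}(\fa_Y)\ge\sigma M.
\end{equation}

Let $\nu$ have center $C$ and let $\nu(\varphi)\ge M\nu(u)$. Then $\nu$ extends
to the chart $(s,\psi)$, with center on the line $s=0$. Since
$\frac{du}u\wedge d\varphi=js^i\frac{ds}s\wedge d\psi$, inversion of adjunction
along this line gives
\begin{equation}\label{root}
b(\nu)\ge\nu(u)\beta(M),\quad
\text{unless this center is a root of multiplicity}>1.
\end{equation}

The choice of the parameter in the next lemma follows Varchenko's argument
\cite[6.40]{KSC}.

\begin{lemma}\label{round}
Let $1<t<2$ and put $\gamma=1-1/t$. There is a valuation
$\rho=\nu_{\varphi,M_0}$ with $M_0>0$ and the following properties.
\begin{enumerate}
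\item $b(\rho)<0$, and $b(\nu)\ge\nu(u)b(\rho)$ for all $\nu$ with center $C$.
\item For every positive integer $d$ there is an integral valuation
$v'=d\cdot\nu_{\varphi,M}$ with $a(v')\le d\,a(\rho)+\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every factor of $\fa_Y$ contains a power of the maximal ideal of $\OO_{Y,C}$. So
only finitely many functions $\beta$ occur as $\varphi$ varies. Choose $\varphi$
with the least value of $\min\beta$, and let $M_0$ be the largest point of
minimum. Since $t>1$, we have $M_0>0$ and $\beta(M_0)<0$.

Let $\nu$ have center $C$ and put $M=\min\{\nu(\varphi)/\nu(u),M_0\}$. We check
that (\ref{root}) applies. If $M<M_0$, then the center of $\nu$ is not the root
$0$. That root has multiplicity at least $1$, so all the others have
multiplicity less than $1$. If $M=M_0$, then the root $0$ has multiplicity less
than $1$. Suppose that a root $c\ne0$ has multiplicity greater than $1$. Since
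$t<2$, it is the only such root. Hence $c\in\CC(C)$ and $M_0\in\ZZ$. Lift $c$ to
$\OO_{Y,C}$ and replace $\varphi$ by $\varphi-cu^{M_0}$. The value $\beta(M_0)$
does not change, and $\beta'_+(M_0)$ becomes negative. This contradicts the
choice of $\varphi$ and proves (1).

Let $e$ be the fractional part of $dM_0$. Rounding the weight $dM_0$ down
increases the log discrepancy of $d\rho$ by at most $(t-1)e$. Rounding it up
increases it by at most $1-e$. The smaller of these two numbers is at most
$\gamma$.
\end{proof}

\subsection{A closed point of the curve}\label{setting}
Let $\pi\colon Y\to X$ and $\ell$ be as in \ref{mult}. Let $v$ be an integral
valuation with $a(v)\ge0$. Suppose that its center on $Y$ is a closed point
$P\in C$ lying in the open set of \ref{adj}, and put $d=v(u)$. We make the
following assumptions.
\begin{enumerate}
\item[(A)] $\omega(\fm)\ge2$, and $\ell(\nu)=\nu(u)$ for the valuations with
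center near $P$.
\item[(B)] The curve $C$ is smooth at $P$, and $h$ is a polynomial such that
$h_Y|_C$ is a local parameter at $P$.
\item[(C)] $1<t<2$. Moreover, if $\fa_E=I_C^t\cdot\fc$ near $P$, then the number
$\iota=\ord_P(\fc|_C)$ is less than $1/t$.
\end{enumerate}
Take $\gamma<1/2$, $\rho$ and $v'$ from lemma \ref{round}, and put
$\theta=a(\rho)$. A \emph{value} of $\rho$ means a number $\rho(f)$, where $f$ is
a nonzero polynomial. Note that $\rho\ge\omega$ on polynomials.

\begin{proposition}\label{values}
In the situation of \ref{setting} assume that $a(v')>a(v)$. Then
$\theta>-\gamma$, and every integer $k\ge\gamma(\omega(h)+1)$ is a value of
$\rho$. Assume in addition that $\nu(h)\ge\omega(h)\ell(\nu)$ for all $\nu$. Then
for all small $\varepsilon>0$ the value $k$ is taken on a global section of
$\JJ(\fa,\theta-\varepsilon+k)$.
\end{proposition}
\begin{proof}
By lemma \ref{round} we have $0\le a(v)<d\theta+\gamma$. Hence $\theta>-\gamma$.
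Moreover, the inequality
\begin{equation}\label{star}
a(\nu)\ge\theta\,\nu(u)+\gamma'\nu(h_Y)
\end{equation}
fails for $\nu=v$ and $\gamma'=\gamma$, since $v(h_Y)\ge1$.

\emph{Step 1.} By (B) and (C) the ideal $\fc\,h_Y^\gamma$ has order
$\iota+\gamma<1$ on $C$ at $P$. So $(E,I_C\,\fc\,h_Y^\gamma)$ is plt near $P$, and
the multiplier ideal of $(E,\fa_Eh_Y^\gamma)$ is $I_C$. By theorem \ref{adjoint}
there is $\phi\in\OO_{Y,P}$ such that $C=\{u=\phi=0\}$, the function $\phi|_E$
generates $I_C$, and
\begin{equation}\label{phi}
\nu(\phi)+b(\nu)-\gamma\nu(h_Y)>0
\end{equation}
for all $\nu$ with center near $P$ which are not proportional to $\omega$. Put
$\Phi=-b(\rho)>0$ and $i=\lfloor\Phi\rfloor$. Then (\ref{phi}) gives
$\rho(\phi/u^i)>0$.

\emph{Step 2.} Let $\gamma'\in\{0,\gamma\}$, let $\varepsilon>0$ be small, and put
$$\JJ'=\JJ\big(\fa h^{\gamma'},\theta-\varepsilon-\gamma'\omega(h)\big).$$
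By (\ref{ab}), near $P$ this sheaf is defined by the inequalities
$$\nu(f)+b(\nu)-\gamma'\nu(h_Y)+(\Phi+\varepsilon)\nu(u)>0.$$
The function $1$ satisfies them outside $C$ by inversion of adjunction, and at the
generic point of $C$ by lemma \ref{round}. So $1$ is a section of $\JJ'$ on a
punctured neighborhood of $P$. By (\ref{phi}) we have $\phi/u^i\in\JJ'_P$.

Let $f\in\JJ'_P$. The inequality for $\nu=\omega$ shows that $u^if$ is regular.
If $u^if$ is not divisible by $\phi$, write $u^if=u^jf_1+\phi f_2$ with
$f_1,f_2\in\OO_{Y,P}$ and $f_1\notin(u,\phi)$. Then $u^{j-i}f_1\in\JJ'_P$ and
$\rho(f_1)=0$. The inequality for $\nu=\rho$ gives $j\ge i$. Thus
\begin{equation}\label{local}
\JJ'_P=(\JJ'_P\cap\OO_{Y,P})+\phi u^{-i}\OO_{Y,P}.
\end{equation}

\emph{Step 3.} Suppose that (\ref{star}) fails for some $\nu$ with center $P$.
Then $1\notin\JJ'_P$ for small $\varepsilon$. By (\ref{local}), every element of
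$1+\JJ'_P$ is the sum of a unit and a multiple of $\phi/u^i$. So $\rho$ vanishes
on $1+\JJ'_P$. Let $k$ be an integer with
$k\ge\gamma'\omega(h)-\theta+\varepsilon$. The polynomial $f$ given by lemma
\ref{lift} then has $\rho(f)=k$.

For $\gamma'=0$ we could take $k=1$, which is impossible since
$\omega(\fm)\ge2$. So for $\gamma'=0$ the inequality (\ref{star}) holds for all
$\nu$ with center $P$. It follows that
$u^k\in\JJ(\fa,\theta-\varepsilon+k)_P$ for every $k$.

For $\gamma'=\gamma$ we obtain all $k\ge\gamma(\omega(h)+1)$, because
$\theta>-\gamma$. Under the additional assumption on $h$ we have
$$\JJ\big(\fa h^\gamma,\theta-\varepsilon-\gamma\omega(h)+k\big)\subset
\JJ(\fa,\theta-\varepsilon+k).$$
The larger sheaf contains $f$ outside $P$, and it contains $f-u^k$ and $u^k$ at
$P$. So $f$ is a global section of it.
\end{proof}

We shall also need to know that the leading forms of these polynomials lie in a
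saturated module. Let $K=\CC(C)[u,u^{-1}]$, graded by the degree in $u$. Call a
polynomial $f$ \emph{adapted} if $\nu(f)\ge\omega(f)\ell(\nu)$ for all $\nu$. Its
leading form is $\bar f=f_Y|_C\cdot u^{\omega(f)}\in K$. Let $U_f\subset Y$ be the
largest open set such that $\nu(f)=\omega(f)\ell(\nu)$ for all $\nu$ with center
in $U_f$.

\begin{proposition}\label{module}
In the situation of \ref{setting} assume that $a(v')>a(v)$, that $h$ is adapted,
and that $\pi$ is an isomorphism outside $V(\ell)$. Let $G$ be a polynomial with
$G_Y|_C=0$. Let $Z\subset Y$ be a closed set which contains the centers of all
$\nu$ with $\nu(G)>\omega(G)\ell(\nu)$, and put $Z_0=Z\cap\pi^{-1}V(\ell)$. Suppose
that for two adapted polynomials $f_1,f_2$ we have
$$Z_0\subset U_{f_1}\cup U_{f_2},\qquad Z_0\cap U_{f_1}\cap U_{f_2}\subset C.$$
Then there is a graded subspace $R=\bigoplus_{k\in\ZZ}R_k$ of $K$ with the
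following properties.
\begin{enumerate}
\item $\bar fR\subset R$ for every adapted $f$.
\item $R_k\ne0$ for all $k\ge\gamma(\omega(h)+1)$.
\item If $k\ge1$ and $R_k\ne0$, then $k$ is a value of $\rho$.
\item If $\zeta\in K$ is homogeneous and $\bar f_1^m\zeta,\bar f_2^m\zeta\in R$
for some $m$, then $\zeta\in R$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $0<\varepsilon\ll\eta\ll1$ and put
\begin{gather*}
\JJ_k=\JJ(\fa,\theta-\varepsilon+k),\qquad
\BB_k=\JJ\big(\fa G^\eta,\theta-\varepsilon-\eta\,\omega(G)+k\big),\\
\GG_k=(\JJ_k+\BB_k)/\BB_k.
\end{gather*}
Outside $Z$ we have $\JJ_k\subset\BB_k$. Outside $\pi^{-1}V(\ell)$ both sheaves
are equal to $\OO_Y$. So $\GG_k$ is supported in $Z_0$.

Consider the stalks at the generic point of $C$. There $\JJ_k=u^k\JJ_0$ and
$\BB_k=u^k\BB_0\subset\JJ_k$. By step 2 of the previous proof, $\JJ_0$ is
generated by $1$ and $\phi/u^i$. The stalk of $\BB_0$ is defined by
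$$\nu(f)+b(\nu)+(\Phi+\varepsilon)\nu(u)>\eta\,\nu(G_Y).$$
Let $f=u$ or $f=\phi/u^i$. This inequality holds for $\nu=\omega$. For the other
divisors on a fixed log resolution its left side is positive even for
$\varepsilon=0$, by lemma \ref{round} and (\ref{phi}). So $u,\phi/u^i\in\BB_0$ for
small $\eta$, independently of $\varepsilon$. On the other hand, $1\notin\BB_0$
when $\varepsilon<\eta\,\rho(G_Y)$. Therefore the generic stalk of $\GG_k$ is
$\CC(C)u^k$, and an element of $\JJ_k$ has nonzero image in it exactly when $\rho$
takes the value $k$ on this element.

Let $R_k$ be the image of $H^0(Y,\GG_k)$ in $\CC(C)u^k$. Multiplication by an
adapted $f$ maps $\GG_k$ to $\GG_{k+\omega(f)}$, and this map is an isomorphism
over $U_f$. This gives (1). Proposition \ref{values} gives (2). For $k\ge1$ we have
$H^1(Y,\BB_k)=0$ by (\ref{van}), since $\theta>-1/2$. So the global sections of
$\GG_k$ lift to polynomials, which gives (3).

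In (4), division by $f_1^m$ and by $f_2^m$ gives sections of $\GG_{\deg\zeta}$
over $U_{f_1}$ and over $U_{f_2}$, both with generic value $\zeta$. Their
difference on $U_{f_1}\cap U_{f_2}$ has finite support, so it extends by zero to
$Y$. After correcting one section by this difference, we can glue the two.
\end{proof}

\begin{lemma}\label{cyclic}
Let $\widetilde B=\CC[\tau,L]$, where $\deg\tau=n$ and $\deg L=l$ are coprime. Let
$B\subset\widetilde B$ be a graded subalgebra containing $L$ and
$\tau^l\widetilde B$, and let $x\in B$ be a positive power of $\tau$. Let $R\ne0$ be
a graded $B$-module of rational functions in $\tau,L$ without elements of negative
degree. Assume that a homogeneous $\zeta$ lies in $R$ whenever
$x^m\zeta,L^m\zeta\in R$ for some $m$. Then $R\subset\zeta_0\widetilde B$ for some
homogeneous $\zeta_0\in R$.
\end{lemma}
\begin{proof}
Let $\zeta$ be the greatest common divisor, with respect to $\widetilde B$, of
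finitely many homogeneous elements of $R$. The $\widetilde B$-module generated by
these elements contains $x^m\zeta$ and $L^m\zeta$ for large $m$. Hence
$\tau^l\zeta\widetilde B\subset R$ and $\deg\zeta\ge-nl$. So we can choose such a
divisor $\zeta_0$ of the least degree. Then
$\tau^l\zeta_0\widetilde B\subset R\subset\zeta_0\widetilde B$.

Some homogeneous element of $R$ is not divisible by $\tau\zeta_0$. Since $n$ and $l$
are coprime, up to a constant it lies in $\zeta_0(L^m+\tau^l\widetilde B)$ for some
$m$. Thus $L^m\zeta_0\in R$. Also $x^l\zeta_0\in R$, and so $\zeta_0\in R$.
\end{proof}

\section{\bf Weighted blow-ups of three-dimensional germs}

The main theorem is a consequence of the following statement about one ideal.

\begin{theorem}\label{one}
Let $\fa$ be an $\fm$-primary $\RR$-ideal on a smooth three-dimensional germ. Let
$v$ be an integral valuation with center $0$ and $a(v,\fa)\ge0$. Then there is a
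simple valuation $v'$ with $v'(\fm)=v(\fm)$ and $a(v',\fa)\le a(v,\fa)$.
\end{theorem}

\noindent{\bf Proof of the main theorem.}
Let $v=\ord_E$. Take the set $S$ from lemma \ref{finite} and add local coordinates
to it. Let $m$ be a common multiple of the numbers $v(f)$, $f\in S$, and put
$$\fa_0=\big(f^{m/v(f)}\mid f\in S\big)^{A(v)/m}.$$
Then $a(v,\fa_0)=0$. Theorem \ref{one} gives a simple valuation $v'=c\cdot\ord_F$
with $v'(\fm)=v(\fm)$ and
$$A(v')\le v'(\fa_0)=A(v)\min_{f\in S}v'(f)/v(f).$$
One of the coordinates has $v'(f)=v(\fm)\le v(f)$, so $A(v')\le A(v)$. By lemma
\ref{finite} we get $v'(\fa)/A(v')\ge v(\fa)/A(v)$ for every $\RR$-ideal $\fa$. If
$a(E,\fa)\ge0$, then
$$a(F,\fa)\le\frac{A(v')}{cA(v)}\,a(E,\fa)\le a(E,\fa).$$
This proves (1).

If $\mld_0(X,\fa)\ge0$, then (2) follows by applying (1) to a computing divisor.
Otherwise take $E$ with $a(E,\fa)<0$ and $c'<1$ with $a(E,\fa^{c'})=0$. Then
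$a(F,\fa)<a(F,\fa^{c'})\le0$. \qed

\subsection{Notations}\label{not}
The rest of the paper proves theorem \ref{one}. We write $a(\nu)=a(\nu,\fa)$. An
integral valuation $v'$ is called \emph{admissible} if $v'(\fm)=v(\fm)$ and
$a(v')\le a(v)$. \emph{We assume that no admissible valuation is simple}, and we
derive a contradiction.

By (\ref{jac}) we can choose local coordinates for which $v(x)+v(y)+v(z)$ is
maximal. Order them so that the numbers $w_1=v(x)$, $w_2=v(y)$, $w_3=v(z)$ do not
decrease. The coordinates define an \'etale map to $\CC^3$. It identifies the
$\fm$-primary ideals and the valuations with center $0$, and simple valuations on
$\CC^3$ give simple valuations on $X$. So let $X=\CC^3$.

We use the notation of \ref{attached} and put $\omega=\ord_E$, $s=p+q+r$. The
maximality gives
\begin{equation}\label{sq}
\fp\subset(x,y,z)^2.
\end{equation}
Indeed, a quasihomogeneous element of $\fp$ with a linear term could replace one of
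the coordinates. Since $d\omega$ is simple, we have $d\,a(\omega)>a(v)\ge0$. Thus
$\omega(\fa)<s$, and the center of $v$ on $E$ is a curve or a point.

\begin{lemma}\label{curve}
Let $v'$ be admissible, and let $w'_1,w'_2,w'_3$ be its values on arbitrary local
coordinates. Assume that its center on the attached weighted blow-up is a curve
$C=\{G=0\}$. Then $t>2$, and for every parameter $\varphi$ along $C$ we have
$$2\deg G+v'(\varphi)<w'_1+w'_2+w'_3.$$
Here the degree is taken with respect to the weights $w'_i$.
\end{lemma}
\begin{proof}
Since $v'(\varphi)\le A_Y(v')$, we may assume that $e=v'(\varphi)$ is maximal. Put
$d'=v'(u)$, $M=e/d'$ and $v''=d'\nu_{\varphi,M}$. The valuation $v''$ is simple and
$v''(\fm)=v(\fm)$. So $a(v'')>a(v)\ge a(v')$. By (\ref{root}) the center of $v'$ is a
root $c\ne0$ of level $M$ and of multiplicity greater than $1$.

If $c\in\CC(C)$ and $M\in\ZZ$, then $v'(\varphi-cu^M)>e$, which is impossible. Hence
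there are at least two such roots. By (\ref{sigma}) we get $t>2$ and
$v''(\fa_Y)>2e$. The weighted order of $\fa$ is at least $t\deg G$. Therefore
$$0<a(v'')<w'_1+w'_2+w'_3-2\deg G+e-2e.\qedhere$$
\end{proof}

\begin{proposition}\label{list}
The center of $v$ lies on an irreducible curve $C=\{G=0\}\subset E$ along which
$\fa_E$ has multiplicity $t>1$. After scaling the coordinates, one of the following
cases holds.
\begin{enumerate}
\item[(I)] The center is a point, and $G=\sigma z-G_0(x,y)$, where $\sigma$ is $y$ or
a positive power of $x$.
\item[(II)] The center is a point, and $G=z^2-G_0(x,y)$.
\item[(III)] $G=y^{p'}-x^{q'}$, where $2\le p'<q'$ are coprime.
\end{enumerate}
If the center is a point, then $3\le p<q<r$, and none of the weights lies in the
semigroup generated by the other two.
\end{proposition}
\begin{proof}
Let $G\in\fp$ be an irreducible quasihomogeneous polynomial which depends on $z$. By
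(\ref{sq}) its degree $e$ with respect to $(p,q,r)$ is at least $p+r$. Some monomial
of $G$ is not divisible by $x$, so also $e\ge2q$. Thus
\begin{equation}\label{deg}
e\ge\max\{p+r,2q\}>s/2.
\end{equation}
If the center is a curve, then lemma \ref{curve} and (\ref{deg}) show that $G$ does
not depend on $z$. By (\ref{sq}) we are in case (III).

Let the center be a point $P$. If one weight were in the semigroup generated by the
others, then $\fp$ would contain a binomial with a linear term, contrary to
(\ref{sq}). This gives the last assertion of the proposition.

Suppose that no curve through $P$ has multiplicity greater than $1$. Then $(E,\fa_E)$
is lc on a punctured neighborhood of $P$. Take
$\ell(\nu)=\min\{\nu(x)/p,\nu(y)/q\}$ and a small $\varepsilon>0$. By (\ref{ab}), near
$P$ the sheaf $\JJ(\fa,a(\omega)-\varepsilon)$ is an ideal which is trivial outside
$P$. It is not trivial at $P$, since $a(v)<d\,a(\omega)$. Lemma \ref{lift} with $k=1$
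gives a polynomial $f$ with $\omega(f)=1$. This is impossible because $p\ge3$.

So the curve exists, and its degree satisfies $te\le\omega(\fa)<s$. In particular,
$G$ has degree at most two in $z$. If this degree is one, then the coefficient of $z$
has weighted degree less than $p+q$. Since $p\nmid q$, it is a monomial, and we get
(I). If this degree is two, then the coefficient of $z^2$ is constant because
$2r+p>s$. There is no term linear in $z$, because $r\notin\langle p,q\rangle$. We get
(II). If $G$ does not depend on $z$, we get (III).
\end{proof}

\subsection{The data for the cases (I) and (II)}\label{data}
Put $n=\gcd(p,q)$, $\delta=pq/n$ and $\kappa=\delta-p-q$. Recall that $\kappa$ is the
largest multiple of $n$ which does not lie in the semigroup
$\Gamma=\langle p,q\rangle$.

Let $Y$ be the normalized blow-up of the product of the ideals $(x^q,y^p)$ and
$(x^{qr},y^{pr},z^{pq})$. Near the center $P$ of $v$ it coincides with the weighted
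blow-up. Let $\ell(\nu)=\min\{\nu(x)/p,\nu(y)/q\}$, and let $h=y^{p/n}-cx^{q/n}$ be the
binomial vanishing at $P$. The polynomials $x,y,h$ are adapted, and $\omega(h)=\delta$.

Let us check the assumptions of \ref{setting}. Condition (A) is clear. Condition (B)
holds because $\partial G/\partial z$ does not vanish at $P$, while $h$ does not depend
on $z$. By (\ref{deg}) we have $t<s/e<2$ and $te>\max\{r,p+q\}$. B\'ezout's theorem on
$\PP(p,q,r)$ gives
$$t\iota\le\frac{te\,(s-te)}{pqr}\le\frac{r(p+q)}{pqr}<1.$$
So (C) holds.

The valuation $v'$ of lemma \ref{round} is simple and $v'(\fm)=v(\fm)$. Hence
$a(v')>a(v)$, and proposition \ref{values} applies. Moreover,
\begin{equation}\label{gam}
\gamma<1-e/s.
\end{equation}
We have $\rho(x)=p$, $\rho(y)=q$, $\rho(z)=r$. The only monomials of degree less than
$p+q$ are powers of $x$, the monomial $y$ and possibly $z$, and their degrees are
distinct. So every value of $\rho$ less than $p+q$ is the degree of one of them.

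\begin{proposition}\label{caseI}
Case {\rm(I)} is impossible.
\end{proposition}
\begin{proof}
Since $\sigma z$ and $G_0$ have the same degree, $n$ divides $r$. So $n=1$. The curve
$C$ projects birationally onto $\PP(p,q)$. Therefore the homogeneous elements of $K$ are
the quasihomogeneous rational functions in $x,y$.

We have $U_x\cup U_y=Y$. The set $U_x\cap U_y$ is the blow-up of the ideal $(u^r,z)$ on
$\CC_u\times\CC^*_\xi\times\CC_z$, where $\xi=y^p/x^q$ and $u$ is a Laurent monomial in
$x,y$ of degree one. On this set $G$ is equal, up to a unit, to
$u^{e-r}(z-u^r\psi(\xi))$, where $\psi$ is a Laurent polynomial. A valuation with center
in $U_x\cap U_y$ and $\nu(G)>e\,\ell(\nu)$ thus has its center on the surface
$z/u^r=\psi(\xi)$. This surface meets $\{u=0\}$ along $C$. Let $Z$ be the union of this
surface and the complement of $U_x\cap U_y$. Then proposition \ref{module} applies with
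$(f_1,f_2)=(x,y)$ and gives a module $R$.

We claim that $R_k=0$ for $k<0$. The values of $\rho$ less than $q$ are multiples of $p$.
Let $R_k\ne0$ with $k<0$. Multiplying by a power of $x$ we reach a degree between $1$ and
$p$, so $p$ divides $k$. Then $R_{-p}\ne0$, and multiplication by $y$ gives
$R_{q-p}\ne0$. This is impossible since $p\nmid q$.

Lemma \ref{cyclic} with $B=\widetilde B=\CC[x,y]$ gives $R\subset\zeta_0\CC[x,y]$, where
$k_0=\deg\zeta_0\ge0$. Hence $R_{k_0+\kappa}=0$. This contradicts proposition
\ref{module}(2) as soon as $\kappa\ge\gamma(pq+1)$.

If $(p-2)(q-2)\ge5$, then $\kappa\ge(pq+1)/2$, and we are done. Otherwise $(p,q,r)$ is
$(3,4,5)$ or $(3,5,7)$. In both cases $\gamma<1/3$ by (\ref{deg}) and (\ref{gam}). It
remains to note that $5\ge13/3$ and $7\ge16/3$.
\end{proof}

\begin{proposition}\label{caseII}
Case {\rm(II)} is impossible.
\end{proposition}
\begin{proof}
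Here $e=2r$, so $r<p+q$. Also $n$ divides $2r$, so $n\le2$. Put
$J_k=H^0(Y,\JJ(\fa,\theta-\varepsilon+k))$ for small $\varepsilon$. The value group of
$\rho$ is discrete, so $\rho\ge k$ on $J_k$. By lemma \ref{skoda} we have
$J_k=xJ_{k-p}+yJ_{k-q}$ for all integers $k>p+q$.

Suppose that $\rho$ takes the value $k$ on $J_k$. Repeated division shows that $k$ is the
sum of an element of $\Gamma$ and a value of $\rho$ not exceeding $p+q$. So $k$ lies in
$\Sigma=\Gamma\cup(r+\Gamma)$. By proposition \ref{values}, the set $\Sigma$ contains all
integers $k\ge\gamma(\delta+1)$.

Let $n=2$. The number $k=r+\kappa$ is odd, and $\kappa\notin\Gamma$. So $k\notin\Sigma$.
But $k>\delta-p\ge2\delta/3>(\delta+1)/2$, a contradiction.

Let $n=1$ and $q\ge5$. The least element of $\Sigma$ in a residue class modulo $p$ has the
form $jq$ or $r+jq$ with $j\ge0$. Since $r>q$, at most $p-1$ such numbers do not exceed
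$(p-1)q/2$. The number $(p-1)q/2$ is an integer if $p$ is odd. If $p$ is even, then at most
$p-1$ such numbers are less than $pq/2$. In both cases one of the least elements is at
least $(p-1)q/2+1$. Subtracting $p$, we find $k\notin\Sigma$ with $k\ge(p-1)(q-2)/2$. On the
other hand, (\ref{gam}) gives
$$\gamma(\delta+1)<\frac{(p-1)(pq+1)}{p+2q+1}\le\frac{(p-1)(q-2)}2 .$$
The last inequality is equivalent to $p(q+2)\le2q^2-3q-4$. It holds since $p\le q-1$ and
$q\ge5$. This is again a contradiction.

There remains the case $(p,q,r)=(3,4,5)$, where $G=z^2-cx^2y$ and $\gamma<1/6$. Take for
$h$ the binomial $xz-c'y^2$ vanishing at $P$. It has degree $8$, and its curve is transversal
to $C$ in the torus. By the first part of proposition \ref{values}, the number $2$ is a value
of $\rho$. This is impossible since $p=3$.
\end{proof}

In the last case it may be necessary to change the first blow-up.

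\begin{proposition}\label{caseIII}
Case {\rm(III)} is impossible.
\end{proposition}
\begin{proof}
Put $g_0=y^{p'}-x^{q'}$ and $w_0=\gcd(w_1,w_2)$. Let $D=p'w_2$ be the degree of $g_0$ with
respect to $(w_1,w_2)$. We have
\begin{equation}\label{D}
w_1+w_2<D<w_1+w_2+w_3,
\end{equation}
where the second inequality follows from $t>1$. Consider the polynomials $g(x,y)$ whose
quasihomogeneous part of the least degree is $g_0$. For them $v(g)>D$ and
$v(\partial g/\partial y)=D-w_2$. By (\ref{jac}) we can fix $g$ with maximal $v(g)$.

Call a function \emph{free} for a valuation if its initial form and the initial form of $x$
are algebraically independent in the graded ring of this valuation. If two functions are not
free and have the same value, then their initial forms are proportional.

\emph{Step 1. There is no admissible $v'$ with $v'(x)=w_1$, $v'(y)=w_2$, $v'(g)>D$ such that
one of the functions $z'\in\{z,z+g\}$ is free for $v'$ and satisfies $v'(z')\le v'(g)$.}

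Indeed, consider the weighted blow-up attached to $v'$ and the coordinates $x,y,z'$. The center
of $v'$ on it is the curve $\{g_0=0\}$. The weak transform of $g$ is a parameter along this
curve, with value $v'(g)-D$. Lemma \ref{curve} gives
$$2D+v'(g)-D<w_1+w_2+v'(g).$$
This contradicts (\ref{D}).

\emph{Step 2. The choice of a new divisor.} Apply step 1 to $v$. Suppose that $v(z)=v(g)$. Then
neither $z$ nor $g$ is free, and $v(z-cg)>v(z)$ for some constant $c$. This contradicts the
choice of coordinates. So we can write $\{z,g\}=\{L,H\}$ with $v(L)<v(H)$, and by step 1 the
function $L$ is not free.

By (\ref{D}) we have $v(L)>D-w_1-w_2$. If $w_0$ divided $v(L)$, then $v(L)$ would be the value of
a monomial in $x,y$. Subtracting a multiple of this monomial would increase $v(L)$, contrary to
the choice of $z$ or of $g$. So $w_0\nmid v(L)$.

From now on we change the notation and write
$$(w_1,w_2,v(L))=d\cdot(p,q,l),\qquad\gcd(p,q,l)=1.$$
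Put $n=\gcd(p,q)$, $\delta=pq/n=D/d$, $\kappa=\delta-p-q$ and $\lambda=\max\{l,\delta\}$. Then
$$n\ge2,\qquad p\ge2n,\qquad l\ge q,\qquad l>\kappa>0,\qquad v(H)>d\lambda.$$

Embed $X$ in $\CC^4$ by the functions $x,y,L,H$, and take the weighted blow-up of $\CC^4$ with
weights $(p,q,l,\lambda)$. In both cases $z$ has weight $l$ and $g$ has weight $\lambda$. Let $Y$
be the normalization of the proper transform of $X$. The initial form of the equation of $X$ is
$g_0(x,y)$ if $\lambda>\delta$, and it is $H-g_0(x,y)$ if $\lambda=\delta$. It is irreducible. So
there is one exceptional divisor $E$, and for $\omega=\ord_E$ the ring $\gr_\omega\OO_{X,0}$ is the
quotient of $\CC[x,y,L,H]$ by this form. Both $Y$ and $E$ are smooth where $xyL\ne0$ on $E$, and
$$A(\omega)=p+q+l+\lambda-\delta=l+\lambda-\kappa.$$
The valuation $\omega$ is simple. To obtain it, blow up $x,y,z$ with weights $(p,q,l)$, and then
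take the weights $(1,\lambda-\delta)$ for $u$ and the weak transform of $g$. Hence
$d\,a(\omega)>a(v)\ge0$, and $\omega(\fa)<l+\lambda-\kappa$.

\emph{Step 3. The assumptions of \ref{setting}.} Let $C=\{H=0\}\subset E$, more precisely the
component of this set meeting $\{xyL\ne0\}$. It corresponds to the graded ring
$$B=\CC[x,y,L]/(g_0)\subset\widetilde B=\CC[\tau,L],\qquad
x=\tau^{p'},\quad y=\tau^{q'},\quad\deg\tau=n.$$
The center of $v$ is a closed point $P\in C$ with $xyL\ne0$. Put
$$\ell(\nu)=\min\{\nu(x)/p,\ \nu(y)/q,\ \nu(L)/l,\ \nu(H)/\lambda\}.$$
Condition (A) holds. Since $nl>\kappa$, we have $\tau^l\widetilde B\subset B$. So there is an
adapted polynomial $h=L^n-cx^iy^j$ of degree $nl$ which vanishes at $P$. Its image in
$\widetilde B$ is $L^n-c\tau^l$, and (B) holds.

Let $t$ be the multiplicity of $\fa_E$ along this new curve $C$. Then
$t\lambda\le\omega(\fa)$, so $t<2$. A homogeneous element of $B$ which vanishes to order $m$ at $P$
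is divisible by $(L^n-c\tau^l)^m$ in $\widetilde B$. Therefore
$$\iota<\frac{l+\lambda-\kappa-t\lambda}{nl}.$$
We claim that $t>1$. If $\lambda=\delta$, then $L=z$, and $E,C$ are the same as in proposition
\ref{list}. If $\lambda=l$, then $\iota<1$. In this case $t\le1$ would imply that $(E,\fa_E)$ is lc
at $P$, and so $a(v)\ge d\,a(\omega)$, which is false. Thus $t>1$. Consequently
$\iota<1/n<1/t$, and (C) holds.

Let $v'$ be the valuation of lemma \ref{round}. If $v'=d\omega$, then it is not admissible.
Otherwise its center is $C$. Then $v'(x)=w_1$, $v'(y)=w_2$, $v'(g)>D$, the function $L$ is free for
$v'$, and $v'(H)>v'(L)$. Take $z'=z$ if $L=z$, and $z'=z+g$ if $L=g$. Step 1 shows that $v'$ is not
admissible. Since $v'(\fm)=v(\fm)$, we get $a(v')>a(v)$ in both cases.

\emph{Step 4. The contradiction.} Apply proposition \ref{module} with $G=H$ and $(f_1,f_2)=(x,L)$.
For $Z$ take the preimage in $Y$ of the proper transform of the hyperplane
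$\{H=0\}\subset\CC^4$. Then $Z_0$ lies over the curve $\{H=g_0=0\}\subset\PP(p,q,l,\lambda)$, on
which $x$ and $L$ have no common zero. So the assumptions hold, and we obtain a $B$-module $R$ with
$R_k\ne0$ for all $k\ge(nl+1)/2$.

We have $\rho(x)=p$, $\rho(y)=q$ and $\rho(z)\ge q$. So the values of $\rho$ less than $q$ are
multiples of $p$. Thus $R_k=0$ for $0<k<p$. As in the proof of proposition \ref{caseI}, also $R_k=0$
for $k<0$. Lemma \ref{cyclic} gives $\zeta_0\in R$ with $R\subset\zeta_0\widetilde B$. Its degree
$k_0$ is either $0$ or at least $p\ge2n$.

If $k_0\ge2n$, then $R_k=0$ for $k=k_0+nl-n-l\ge(n-1)l+n$.

If $k_0=0$, take $k=(n-1)l+n$. The part of $\zeta_0\widetilde B$ of degree $k$ is spanned by
$\zeta_0\tau L^{n-1}$. If this element were in $R$, then proposition \ref{module}(4) would give
$\zeta_0\tau\in R_n$. But $R_n=0$. So again $R_k=0$.

In both cases $k>(nl+1)/2$, a contradiction.
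\end{proof}

All the cases of proposition \ref{list} are excluded. This proves theorem \ref{one}, and with it the
main theorem.

\end{document}
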